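\documentclass[12pt,twoside,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}\allowdisplaybreaks

\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Exact Fractal Dimensions for Gravity, Capillary and
Fractional Schr\"odinger Waves}

\vspace*{0.5cm}

\begin{minipage}{13.5cm}
\footnotesize {\bf Abstract.} We determine the Minkowski dimension of
the graph of a periodic linear wave with discontinuous data of bounded
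variation, when the dispersion relation grows like $|\xi|^\alpha$. It
is $1+\alpha/2$ at every nonzero time if $0<\alpha<1$, and $3/2$ at
almost every time if $\alpha>1$. For $1<\alpha\le 4/3$ no nonzero time
is exceptional. In particular, gravity waves have dimension $5/4$ and
gravity--capillary waves have dimension $3/2$.
\end{minipage}
\end{center}

\section{Introduction}

A periodic Schr\"odinger wave that starts from a step function is again
a step function at rational times, and is a continuous fractal curve at
almost every time. This is known as the Talbot effect. Berry and Klein
\cite{Be,BK} predicted that the curve has dimension $3/2$, and
Rodnianski \cite{Ro} proved it.

Dispersion relations fall into two families. For polynomial ones the
theory rests on Weyl sums; see \cite{Os,CET,ES}, and \cite{At,Ch} for
recent results with quadratic dispersion. The non-polynomial family
contains the water wave equations and the fractional Schr\"odinger
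equation. The experiments of Chen and Olver \cite{CO1,CO2} indicate that
the shape of the wave is governed by the growth of the dispersion
relation at large wave numbers, and they raised the question of what
becomes of the Talbot effect in this second family.

Let $\T=\R/\Z$ and $e(s)=e^{2\pi is}$. Given a real function $f$ on $\T$
and an even or odd function $\omega:\R\to\R$, we consider
\begin{align}\label{sol}
u(t,x)=\re\sum_{n\in\Z}\hat f(n)\,e(t\omega(n)+nx).
\end{align}
For odd $\omega$ the sum is already real and describes a one-way wave.
For even $\omega$, $u$ is the two-way wave released from rest. For a
continuous real function $g$ on a compact interval or on $\T$, we write
$\dim g$ for the upper Minkowski dimension of its graph. The problem is
to find $\dim u(t,\cdot)$ for the following $\omega$ and $f$.

\begin{defn}\label{def}
Let $\alpha>0$. We say that $\omega$ has order $\alpha$ if it is smooth
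for large $\xi$ and, for some $c\ne0$,
$$
\omega_N(\xi):=N^{-\alpha}\omega(N\xi)\longrightarrow c\,\xi^\alpha
\quad (N\to\infty)
$$
in $C^\infty$ on compact subsets of $(0,\infty)$. We say that $f$ is
rough if it is real, has bounded variation, and does not belong to
$H^s(\T)$ for any $s>1/2$.
\end{defn}

Every real function of bounded variation with a jump is rough. To our
knowledge, the best results on non-polynomial relations are those of
Erdo\u{g}an and Shakan \cite{ES}. For $\omega=|\xi|^\alpha$, rough $f$
and $t\ne0$, they showed that the larger of the dimensions of the real
and imaginary parts of the sum in \eqref{sol} lies in
$[1+\beta,2-\beta]$, where
$$
\beta=\left\{\begin{array}{ll}
\alpha/2, & 0<\alpha<1,\\
1-\alpha/2, & 1<\alpha\le 3/2,\\
1/2-\alpha/6, & 3/2<\alpha<2.
\end{array}\right.
$$
For the two orders $1/2$ and $3/2$ of water waves, this interval is
$[5/4,7/4]$. For $\alpha=3/2$ and almost every $t$ they narrowed it to
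$[11/8,13/8]$. They also derived lower bounds from Strichartz estimates.
The exact dimension was left open. We find it for every order
$\alpha\ne1$. (Order one has to be excluded, since $\omega(\xi)=\xi$ only
translates the data.)

\begin{thm}\label{Th1}
Let $\omega$ have order $0<\alpha<1$ and let $f$ be rough. Then for every
$t\ne0$ the function $u(t,\cdot)$ is continuous and
$$
\dim u(t,\cdot)=1+\alpha/2.
$$
\end{thm}

Thus the lower bound of \cite{ES} is the true value when $\alpha<1$.
Above order one the dimension no longer depends on $\alpha$.

\begin{thm}\label{Th2}
Let $\omega$ have order $\alpha>1$ and let $f$ be rough.
\begin{itemize}
\item[\rm (i)] For all $t$ outside a null set that depends only on
$\omega$, the function $u(t,\cdot)$ is continuous and
$\dim u(t,\cdot)=3/2$.
\item[\rm (ii)] If $\alpha\notin\Z$, then for every $t\ne0$ the function
$u(t,\cdot)$ is continuous and $\dim u(t,\cdot)\le3/2$.
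\item[\rm (iii)] If $\alpha\le4/3$, then $\dim u(t,\cdot)=3/2$ for every
$t\ne0$. If $4/3<\alpha<2$, then $\dim u(t,\cdot)\ge5/2-3\alpha/4$ for
every $t\ne0$.
\end{itemize}
\end{thm}

When $f$ has a jump, the equalities in both theorems also hold for the
lower Minkowski dimension. When $\omega$ is even, the proofs apply to the
imaginary part as well, with a sine in place of the cosine in
\eqref{sigma}. Integer orders are allowed in (i), which covers the
Boussinesq relation $\sqrt{\xi^2+\xi^4}$. For water waves we obtain

\begin{cor}\label{cor}
Let $a,H>0$, $b\ge0$, and let $\omega$ be the even or odd extension of
$\sqrt{(a\xi+b\xi^3)\tanh(H\xi)}$, $\xi\ge0$. Let $f$ be rough. If $b=0$,
then $\dim u(t,\cdot)=5/4$ for every $t\ne0$. If $b>0$, then
$11/8\le\dim u(t,\cdot)\le3/2$ for every $t\ne0$, and
$\dim u(t,\cdot)=3/2$ for almost every $t$.
\end{cor}

Erdo\u{g}an and Shakan asked whether the dependence of their bounds on
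the arithmetic of $t$, at $\alpha=3/2$, is an artifact of their method.
By Theorem \ref{Th2}(ii), it is for the upper bound. The H\"older
exponent does drop at resonant times, but the dimension does not:

\begin{rem}\label{Rem}
Let $\omega(\xi)=\xi|\xi|^{1/2}$ and let $f$ be rough. Then
$\dim u(t,\cdot)=3/2$ whenever $t^2$ is a nonzero rational number. On the
other hand, if $t^2=4/27$ and $f(x)=1/2-x$ on $(0,1)$, then
$u(t,\cdot)\notin C^\gamma$ for any $\gamma>1/4$.
\end{rem}

We do not know whether the lower bound $3/2$ holds at every $t\ne0$ for
all non-integer $\alpha>4/3$. Our last result concerns the traces of $u$
on vertical lines. It is the analogue of the value $7/4$ predicted in
\cite{Be} for the Schr\"odinger equation, and it gives $5/3$ for
gravity--capillary waves.

\begin{thm}\label{Th3}
Let $\omega$ have order $1<\alpha<2$, let $f$ be rough, and let
$I\subset\R\setminus\{0\}$ be a compact interval of positive length. Then
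$u$ is continuous on $I\times\T$, and for almost every $x$,
$$
\dim\big(u(\cdot,x)|_I\big)=2-\frac1{2\alpha}.
$$
\end{thm}

The upper bounds in \cite{ES} come from H\"older continuity, and Remark
\ref{Rem} shows that this route cannot give Theorem \ref{Th2}(ii). We use
instead the method by which Feichtinger, Huang and Wang \cite[Sections 3
and 5]{FHW} prove trace theorems at the limiting index $1/p$. There, the
trace of a block of frequency $L$ is bounded by $L^{1/p}$ times an $L^p$
norm over a slab of thickness $1/L$, and the blocks are then summed by
the triangle inequality. We take one trace in each column of a grid. The
slabs are disjoint, so all these traces together cost no more than one of
them.

The block estimate goes back to Plancherel and P\'olya, and the resulting
Lemma \ref{trace} is a variant of the embedding of $B^{1/p}_{p,1}$ into
the functions of bounded $p$-variation \cite{BP}. Chamizo and C\'ordoba
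\cite{CC} used the large sieve for a similar purpose. For the lower bounds
we follow the interpolation argument of \cite{DJ,CC,ES}. What we add to it
are two $L^4$ estimates, Lemmas \ref{L4ae} and \ref{L4all}. The second is
related in spirit to work on the pair correlation of $n^\theta$ modulo one
\cite{LST}, with $\theta=\alpha-1$.

\medskip

We use the following notation. The letter $N$ runs over $1,2,4,\dots$,
and $\delta$ over $1,1/2,1/4,\dots$. We write $A\lesssim B$ if $A\le CB$
with $C$ independent of $N$, $\delta$ and the summation variables, and
$A\sim B$ if also $B\lesssim A$. The constant may depend on $\omega$, $f$,
$\eps$, the cutoff functions, and any time or point that has been fixed.
The dual exponent of $p$ is $p'$, and $\|y\|$ is the distance from
$y\in\R$ to $\Z$. Finitely many blocks do not affect any of our
statements, so we assume that $N$ is large whenever this is convenient.

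\section{Graphs and dyadic blocks}

\subsection{Oscillation}

Let $g$ be continuous on $[0,1]$. Put $\osc_Jg=\sup_{y,z\in J}|g(y)-g(z)|$
and
$$
O_\delta(g)=\sum_J\osc_Jg,
$$
where $J$ runs over the closed dyadic intervals of length $\delta$. This
is a seminorm. If $g$ is real, its graph meets
$\sim\delta^{-1}(1+O_\delta(g))$ squares of the $\delta$-grid. Hence
\begin{align}\label{dim}
\dim g=1+\limsup_{\delta\to0}\frac{\log(1+O_\delta(g))}{\log(1/\delta)},
\end{align}
and the lower Minkowski dimension is given by the lower limit. For
$0<h\le\delta$, the points $z$ and $z+h$ lie in the same or in adjacent
intervals, so
\begin{align}\label{incr}
\int_0^{1-h}|g(z+h)-g(z)|\,dz\le2\delta\,O_\delta(g).
\end{align}
For periodic $g$ the integral may be taken over $\T$. Other compact
intervals are reduced to $[0,1]$ by an affine change of variable.

\subsection{A trace estimate at the limiting index}

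\begin{lem}\label{trace}
Let $1<p<\infty$ and $\kappa,\eta>0$. Let $g=\sum_Ng_N$, where
$g_N\in C^1[0,1]$ are real and satisfy, for every $\eps>0$,
$$
\|g_N\|_p+N^{-\kappa}\|g_N'\|_p\lesssim N^{-\kappa/p+\eps},\qquad
\|g_N\|_\infty\lesssim N^{-\eta}.
$$
Then $g$ is continuous and $\dim g\le2-1/p$.
\end{lem}
{\bf Proof.} The series converges uniformly. On an interval $J$ of length
$\ell$ we have
\begin{align}
\osc_Jg_N&\le\ell^{1/p'}\|g_N'\|_{L^p(J)},\label{tr1}\\
\sup_J|g_N|&\le\ell^{-1/p}\|g_N\|_{L^p(J)}
+\ell^{1/p'}\|g_N'\|_{L^p(J)}.\label{tr2}
\end{align}
Put $L=N^\kappa$. If $\delta\le1/L$, apply \eqref{tr1} to each dyadic
interval of length $\delta$. If $\delta>1/L$, cut each of these intervals
into pieces of length between $1/(2L)$ and $1/L$, and apply \eqref{tr2}
to the pieces. The intervals do not overlap, so in both cases
$$
\Big(\sum_J(\osc_Jg_N)^p\Big)^{1/p}
\lesssim L^{1/p}\|g_N\|_p+L^{-1/p'}\|g_N'\|_p\lesssim N^\eps.
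$$
By H\"older's inequality, $O_\delta(g_N)\lesssim\delta^{-1/p'}N^\eps$. We
use this for $N\le\delta^{-1/\eta}$, and
$O_\delta(g_N)\lesssim\delta^{-1}N^{-\eta}$ for the remaining $N$. Summing,
$$
O_\delta(g)\lesssim\delta^{-1/p'-\eps/\eta}+1.
$$
The conclusion follows from \eqref{dim}. $\hfill\Box$

\subsection{Decomposition of the solution}

Fix a smooth function $\varphi\ge0$ supported in $[1/2,2]$ with
$\sum_N\varphi(\xi/N)=1$ for $\xi\ge1$. The Fourier coefficients of
$u(t,\cdot)$ are $\sigma(t,n)\hat f(n)$, where
\begin{align}\label{sigma}
\sigma(t,n)=\left\{\begin{array}{ll}
e(t\omega(n)), & \omega\ \text{odd},\\
\cos(2\pi t\omega(n)), & \omega\ \text{even}.
\end{array}\right.
\end{align}
Therefore
$$
u=\sigma(t,0)\hat f(0)+2\re\sum_Nu_N,\qquad
u_N(t,x)=\sum_n\varphi(n/N)\sigma(t,n)\hat f(n)e(nx).
$$
For a smooth function $\psi$ supported in $[1/2,2]$, define
$$
K_N^\psi(t,x)=\sum_n\psi(n/N)\,e(t\omega(n)+nx).
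$$
Let $\mu=f'$, which is a finite real measure. Put
$\psi_1(\xi)=\varphi(\xi)/(2\pi i\xi)$ and $\psi_2=|\psi_1|^2$. Since
$\hat f(n)=\hat\mu(n)/(2\pi in)$ for $n\ne0$,
\begin{align}\label{conv}
u_N(t)=\left\{\begin{array}{ll}
N^{-1}K_N^{\psi_1}(t)*\mu, & \omega\ \text{odd},\\[2pt]
(2N)^{-1}\big(K_N^{\psi_1}(t)+K_N^{\psi_1}(-t)\big)*\mu,
& \omega\ \text{even}.
\end{array}\right.
\end{align}

Write $E_N=\sum_n\varphi(n/N)^2|\hat f(n)|^2$. If $f$ is rough, then for
every $\eps>0$,
\begin{align}\label{rough}
E_N\ge N^{-1-\eps}\quad\text{for infinitely many }N.
\end{align}
If $f$ has a jump, this holds for all large $N$. Indeed, by dominated
convergence, as in Wiener's lemma,
$$
NE_N=\iint\frac1N\sum_n\psi_2(n/N)e(n(y'-y))\,d\mu(y)\,d\mu(y')
\longrightarrow\|\psi_2\|_1\sum_y\mu(\{y\})^2>0.
$$

We call a time $t$ {\it regular} if, for some $\eta>0$,
$$
\|K_N^{\psi_1}(\pm t)\|_\infty+\|K_N^{\psi_2}(2t)\|_\infty
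\lesssim N^{1-\eta}.
$$

\begin{lem}\label{red}
Let $t$ be regular and let $f$ be rough. Then $u(t,\cdot)$ is continuous
and $\dim u(t,\cdot)\le3/2$. Moreover:
\begin{itemize}
\item[\rm (a)] if $\|K_N^{\psi_1}(\pm t)\|_\infty\lesssim N^\theta$, then
$\dim u(t,\cdot)\ge2-\theta$;
\item[\rm (b)] if $\|K_N^{\psi_1}(\pm t)\|_4\lesssim N^\theta$, then
$\dim u(t,\cdot)\ge5/2-2\theta$.
\end{itemize}
If $f$ has a jump, {\rm (a)} and {\rm (b)} hold for the lower Minkowski
dimension.
\end{lem}
{\bf Proof.} We suppress $t$. By \eqref{conv},
$\|u_N\|_\infty\lesssim N^{-\eta}$. Since $|\hat f(n)|\lesssim1/|n|$,
$$
\|u_N\|_2+N^{-1}\|\partial_xu_N\|_2\lesssim N^{-1/2}.
$$
Lemma \ref{trace} with $p=2$ and $\kappa=1$ gives the first assertion.

For odd $\omega$ we have $\|u_N\|_2^2=E_N$. For even $\omega$,
$$
\|u_N\|_2^2=\frac{E_N}2+\frac1{2N^2}\re\iint
K_N^{\psi_2}(2t,y'-y)\,d\mu(y)\,d\mu(y')=\frac{E_N}2+O(N^{-1-\eta}).
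$$
So for $\eps<\eta$ we have $\|u_N\|_2^2\gtrsim N^{-1-\eps}$ for all large
$N$ in \eqref{rough}.

Next, $u_N(x)=\int_\R N\check\varphi(Ny)\,(u(x-y)-u(x))\,dy$, because the
inverse Fourier transform $\check\varphi$ has integral zero. By
\eqref{incr} and the triangle inequality,
$$
\|u(\cdot-y)-u\|_1\lesssim(1+N|y|)N^{-1}O_{1/N}(u).
$$
Hence $O_{1/N}(u)\gtrsim N\|u_N\|_1$. H\"older's inequality gives
$$
\|u_N\|_1\ge\|u_N\|_2^2/\|u_N\|_\infty,\qquad
\|u_N\|_1\ge\|u_N\|_2^3/\|u_N\|_4^2.
$$
For the $N$ above, \eqref{conv} now yields
$O_{1/N}(u)\gtrsim N^{1-\theta-\eps}$ in case (a) and
$O_{1/N}(u)\gtrsim N^{3/2-2\theta-3\eps/2}$ in case (b). It remains to
apply \eqref{dim}. $\hfill\Box$

\subsection{Exponential sums}

We recall three classical estimates. In the first two, $F$ is a real
function on an interval $X$.
\begin{itemize}
\item[(E1)] (Kusmin--Landau, \cite[Theorem 2.1]{GK}.) If $F'$ is monotone
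and $\|F'\|\ge\gamma>0$, then $|\sum_{n\in X}e(F(n))|\lesssim\gamma^{-1}$.
\item[(E2)] (van der Corput, \cite[Theorem 5.13]{Ti}.) If $j\ge2$,
$|X|\ge1$, and $F^{(j)}$ is continuous with $|F^{(j)}|\sim\Lambda$, then
$$
\Big|\sum_{n\in X}e(F(n))\Big|\lesssim|X|\Lambda^{1/(2^j-2)}
+|X|^{1-2^{2-j}}\Lambda^{-1/(2^j-2)}.
$$
\item[(E3)] (Montgomery--Vaughan, \cite{MV}.) If the real numbers $\nu_n$
are $\gamma$-separated and $I$ is an interval, then
$$
\int_I\Big|\sum_na_ne(\nu_nt)\Big|^2dt
=\big(|I|+O(\gamma^{-1})\big)\sum_n|a_n|^2.
$$
\end{itemize}

By Definition \ref{def}, if $\alpha(\alpha-1)\cdots(\alpha-j+1)\ne0$, then
for large $\xi$ the derivative $\omega^{(j)}(\xi)$ has constant sign and
$|\omega^{(j)}(\xi)|\sim\xi^{\alpha-j}$.

\begin{lem}\label{sup}
Let $\alpha\notin\Z$. There is $\eta>0$ such that
$\|K_N^\psi(t)\|_\infty\lesssim N^{1-\eta}$, uniformly for $t$ in compact
subsets of $\R\setminus\{0\}$. In particular, every $t\ne0$ is regular.
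\end{lem}
{\bf Proof.} Take $j=\max(2,\lceil\alpha\rceil)$, so that $0<j-\alpha<2$.
Apply (E2) to $F(\xi)=t\omega(\xi)+x\xi$ on subintervals of $[N/2,2N]$,
with $\Lambda=N^{\alpha-j}$. Both terms save a power of $N$, since
$(j-\alpha)/(2^j-2)<2^{2-j}$. Partial summation inserts the weight
$\psi(n/N)$. $\hfill\Box$

\medskip

From now on we put
$$
\lambda=N^\alpha,\qquad M=N^{\alpha-1},\qquad\text{so that}\quad\lambda=NM.
$$
For fixed $t\ne0$, Poisson summation gives
\begin{align}\label{poisson}
K_N^\psi(t,x)=\sum_{m\in\Z}F_N\Big(\frac{x+m}M\Big),\quad
F_N(z)=N\int\psi(\xi)\,e\big(\lambda(t\omega_N(\xi)+z\xi)\big)\,d\xi.
\end{align}

\section{Proof of Theorem \ref{Th1}}

Let $0<\alpha<1$ and $t\ne0$. On $[1/2,2]$ we have $|t\omega_N''|\sim1$.
The second derivative test for integrals gives
$|F_N(z)|\lesssim N\lambda^{-1/2}$ for all $z$. For large $|z|$, two
integrations by parts give $|F_N(z)|\lesssim N(\lambda|z|)^{-2}$. Since
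$M\le1$, it follows from \eqref{poisson} that
\begin{align}\label{chirp}
|K_N^\psi(\pm t,x)|\lesssim N^{1-\alpha/2}(1+\|x\|/M)^{-2}.
\end{align}
By Lemmas \ref{sup} and \ref{red}(a), $u(t,\cdot)$ is continuous and
$\dim u(t,\cdot)\ge1+\alpha/2$. For the upper bound we estimate
$O_\delta(u_N(t))$ in two cases.

\medskip

{\it Case 1.} $N\le1/\delta$. The derivative $\partial_xu_N$ is given by
\eqref{conv} with $NK_N^\varphi$ in place of $K_N^{\psi_1}$. By
\eqref{chirp},
$$
O_\delta(u_N)\le\|\partial_xu_N\|_1\lesssim N^{1-\alpha/2}M=N^{\alpha/2}.
$$

{\it Case 2.} $N>1/\delta$. Uniformly in $y$,
$$
\sum_J\sup_{x\in J}(1+\|x-y\|/M)^{-2}\lesssim1+M/\delta.
$$
Integrating against $|\mu|$ and using \eqref{conv} and \eqref{chirp}, we
obtain
$$
O_\delta(u_N)\le2\sum_J\sup_J|u_N|
\lesssim N^{-\alpha/2}+\delta^{-1}N^{\alpha/2-1}.
$$

Summing the two cases over $N$ gives
$O_\delta(u(t))\lesssim\delta^{-\alpha/2}$. By \eqref{dim},
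$\dim u(t,\cdot)\le1+\alpha/2$. $\hfill\Box$

\section{Proof of Theorem \ref{Th2} and Remark \ref{Rem}}

Part (ii) is contained in Lemmas \ref{red} and \ref{sup}. For part (i) we
need an $L^4$ estimate on average in time. The Strichartz estimate for
general coefficients loses derivatives when $\alpha<2$. The next lemma
avoids this loss, because the coefficients are smooth and $t$ stays away
from zero.

\begin{lem}\label{L4ae}
Let $\alpha>1$ and let $I\subset\R\setminus\{0\}$ be a compact interval.
Then
$$
\int_I\int_\T|K_N^\psi(t,x)|^4\,dx\,dt\lesssim N^2.
$$
The constant depends on $\psi$ only through its $C^1$ norm.
\end{lem}
{\bf Proof.} Put $\theta_k(\xi)=\omega(\xi+k)-\omega(\xi)$. By Parseval's
identity for $|K_N^\psi|^2$,
$$
\|K_N^\psi(t)\|_4^4=\sum_{|k|\le2N}|\rho_k(t)|^2,\qquad
\rho_k(t)=\sum_n\psi\Big(\frac{n+k}N\Big)
\overline{\psi\Big(\frac nN\Big)}\,e(t\theta_k(n)).
$$
Clearly $|\rho_0|^2\lesssim N^2$. Let $k\ne0$. On the interval where both
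$\xi$ and $\xi+k$ lie in $[N/2,2N]$, the function $\theta_k'$ has constant
sign and $|\theta_k'|\sim|k|N^{\alpha-2}$. Choose $0<c_0<1$ so that
$|k|N^{\alpha-2}<c_0$ implies $|t\theta_k'|\le1/2$ for $t\in I$.

\medskip

{\it Case 1.} $|k|N^{\alpha-2}\ge c_0$. The numbers $\theta_k(n)$ are
separated by a positive constant. By (E3),
$\int_I|\rho_k|^2dt\lesssim N$. These $k$ contribute $O(N^2)$.

\medskip

{\it Case 2.} $0<|k|N^{\alpha-2}<c_0$. Then $1<\alpha<2$, so $\omega'''$
has constant sign and $\theta_k'$ is monotone. Also
$\|t\theta_k'\|=|t\theta_k'|\gtrsim|k|N^{\alpha-2}$ for $t\in I$. By (E1)
and partial summation, $|\rho_k(t)|\lesssim N^{2-\alpha}/|k|$. These $k$
contribute $O(N^{4-2\alpha})=O(N^2)$. $\hfill\Box$

\medskip

By Lemma \ref{L4ae}, the series
$\sum_NN^{-2-\eps}\|K_N^\psi(t)\|_4^4$ is locally integrable on
$\R\setminus\{0\}$. Hence, for $t$ outside a null set depending only on
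$\omega$,
$$
\|K_N^\psi(\tau)\|_4\lesssim N^{1/2+\eps}\quad\text{for all }\eps>0,\
\psi\in\{\psi_1,\psi_2\},\ \tau\in\{t,-t,2t\}.
$$
Bernstein's inequality then gives
$\|K_N^\psi(\tau)\|_\infty\lesssim N^{3/4+\eps}$, so such a $t$ is
regular. Lemma \ref{red} with $\theta=1/2+\eps$ in (b) proves part (i).

For part (iii) we need an estimate at a fixed time.

\begin{lem}\label{L4all}
Let $1<\alpha<2$ and $t\ne0$. Then
$$
\|K_N^\psi(t)\|_4^4\lesssim N^2+N^{3\alpha/2}.
$$
\end{lem}
{\bf Proof.} Let $\xi_N(z)\in[1/4,4]$ be the solution of
$t\omega_N'(\xi)+z=0$, when there is one. Put
$$
\phi_N(z)=t\omega_N(\xi_N(z))+z\xi_N(z),\qquad
a_N(z)=\psi(\xi_N(z))\,|t\omega_N''(\xi_N(z))|^{-1/2},
$$
and extend $a_N$ by zero. The functions $a_N$ are bounded in $C^1$ and are
supported in a fixed compact interval $Z_0\not\ni0$. On a neighbourhood of
$Z_0$, the functions $\phi_N$ converge in $C^\infty$ to a limit $\phi$.
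Since $\phi_N'=\xi_N$,
$$
\phi'(z)=C_0|z|^\nu,\qquad \nu=\frac1{\alpha-1}>1,\quad C_0>0.
$$

We apply stationary phase \cite[Theorems 7.7.5 and 7.7.6]{Ho} where there
is a critical point near the support of $\psi$, and integrate by parts
elsewhere. This gives
$$
F_N(z)=e(\pm1/8)N\lambda^{-1/2}a_N(z)e(\lambda\phi_N(z))
+O\big(N\lambda^{-3/2}(1+|z|)^{-2}\big),
$$
with the sign of $tc$. As $M\ge1$, the errors contribute
$O(NM\lambda^{-3/2})=O(1)$ to \eqref{poisson}. Thus
\begin{align}\label{dual}
K_N^\psi(t,x)=e(\pm1/8)(N/M)^{1/2}\,T_N(x)+O(1),\qquad
T_N(x)=\sum_mw\Big(\frac{x+m}M\Big),
\end{align}
where $w=a_N\,e(\lambda\phi_N)$. Since
$N^2M^2\lambda^{-1/2}=N^{3\alpha/2}$, it suffices to show that
\begin{align}\label{goal}
\|T_N\|_4^4\lesssim M^2+M^4\lambda^{-1/2}.
\end{align}

By a partition of unity we may assume that $a_N$ is supported in an
interval $Z\subset Z_0$ of length $\eps_0$, where $\eps_0$ is a small
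constant chosen below. Expanding the fourth power and unfolding one of the
sums,
\begin{align}\label{unfold}
\|T_N\|_4^4=M\sum_{m_1,m_2,m_3}\int_Z
w(z)w(z+r_1)\overline{w(z+r_2)w(z+r_3)}\,dz,\quad r_i=\frac{m_i}M.
\end{align}
Only triples with $|r_i|\le\eps_0$ occur. Each integral has an amplitude
bounded in $C^1$ and the phase $\lambda\Psi$, where
$$
\Psi(z)=\phi_N(z)+\phi_N(z+r_1)-\phi_N(z+r_2)-\phi_N(z+r_3).
$$
Put $P=r_1-r_2-r_3$, $Q=r_2r_3$ and $R=|P|+|Q|$. Adding and subtracting
$\phi_N(z+r_2+r_3)$, we find
$$
\Psi(z)=P\int_0^1\phi_N'(z+r_2+r_3+sP)\,ds
+Q\int_0^1\!\!\int_0^1\phi_N''(z+sr_2+s'r_3)\,ds\,ds'.
$$
All the arguments lie within $3\eps_0$ of the centre $z_0$ of $Z$. Hence,
uniformly for $z\in Z$,
$$
\begin{pmatrix}\Psi'(z)\\ \Psi''(z)\end{pmatrix}
=\begin{pmatrix}\phi''(z_0)&\phi'''(z_0)\\
\phi'''(z_0)&\phi''''(z_0)\end{pmatrix}
\begin{pmatrix}P\\ Q\end{pmatrix}+O\big((\eps_0+o(1))R\big)
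$$
as $N\to\infty$. The determinant of the matrix is
$-C_0^2\nu^2(\nu-1)|z_0|^{2\nu-4}$, which is bounded away from zero on
$Z_0$. So, if $\eps_0$ is small and $N$ is large, either
$|\Psi'|\gtrsim R$ on all of $Z$ or $|\Psi''|\gtrsim R$ on all of $Z$. In
both cases $|\Psi''|\lesssim R$. We integrate by parts in the first case
and use the second derivative test in the second. Together with the
trivial bound, this shows that the integral in \eqref{unfold} is
$$
O\big(\min(1,(\lambda R)^{-1/2})\big).
$$
We now sum over the triples. Let $k=m_1-m_2-m_3$.

\medskip

{\it Case 1.} $k=0$ and $m_2m_3=0$. There are $O(M)$ such triples, and
their integrals add up to $O(M)$.

\medskip

{\it Case 2.} $k=0$ and $m_2m_3\ne0$. Here $R=|m_2m_3|/M^2$, and the sum
is at most a constant times
$$
M\lambda^{-1/2}\sum_{0<|m_2|,|m_3|\le M}|m_2m_3|^{-1/2}
\lesssim M^2\lambda^{-1/2}.
$$

{\it Case 3.} $k\ne0$. Here $R\ge|k|/M$, and each $k$ comes from $O(M^2)$
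triples. The sum is at most a constant times
$$
M^2\sum_{0<|k|\le M}(\lambda|k|/M)^{-1/2}\lesssim M^3\lambda^{-1/2}.
$$

Inserting the three cases in \eqref{unfold} gives \eqref{goal}.
$\hfill\Box$

\medskip

Let $1<\alpha<2$ and $t\ne0$. By Lemma \ref{sup}, $t$ is regular. By Lemma
\ref{L4all}, we may take $\theta=\max(1/2,3\alpha/8)$ in Lemma
\ref{red}(b). This proves part (iii) and completes the proof of Theorem
\ref{Th2}. Corollary \ref{cor} follows, since the water wave relation has
order $1/2$ for $b=0$ and order $3/2$ for $b>0$. $\hfill\Box$

\medskip

We close this section by proving Remark \ref{Rem}. It rests on the
classical fact, also behind the arithmetic condition in \cite{ES}, that
the dual of the phase $\xi^{3/2}$ is cubic. For
$\omega(\xi)=\xi|\xi|^{1/2}$, a direct computation gives
$\lambda\phi_N(y/M)=4y^3/(27t^2)$. Suppose that $4/(27t^2)=A/B$ with
positive integers $A,B$. Then
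$$
T_N(x)=\sum_ma_N\Big(\frac{x+m}M\Big)\,e\Big(\frac AB(x+m)^3\Big).
$$
On a residue class $m=Bl+r$, the phase equals $3ABxl^2$ modulo one, up to
terms of degree at most one in $l$. Weyl differencing and partial
summation give
$$
|T_N(x)|^2\lesssim G(x):=\sum_{|k|\lesssim M}
\min\big(M,\|6ABkx\|^{-1}\big).
$$
The Fourier coefficient of $\min(M,\|\cdot\|^{-1})$ at $l$ is
$O(\min(\log M,M/|l|))$. Hence $\hat G(0)\lesssim M\log M$, and the
divisor bound gives
$$
|\hat G(n)|\lesssim|n|^\eps\min(\log M,M^2/|n|),\qquad n\ne0.
$$
Thus $\|T_N\|_4^4\lesssim\|G\|_2^2\lesssim M^{2+\eps}$ for every
$\eps>0$. By \eqref{dual}, $\|K_N^\psi(\pm t)\|_4\lesssim N^{1/2+\eps}$.
Lemmas \ref{sup} and \ref{red} now give $\dim u(t,\cdot)=3/2$.

Finally, let $t^2=4/27$ and $\psi=\psi_1$. All the nonzero terms of
$T_N(0)$ have the same argument, so $|T_N(0)|\sim M$ and
$|K_N^{\psi_1}(t,0)|\sim N^{3/4}$. For $f(x)=1/2-x$ we have
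$\hat\mu(n)=1$ for $n\ne0$, and hence $|u_N(t,0)|\sim N^{-1/4}$. A
function in $C^\gamma$ has blocks of size $O(N^{-\gamma})$, so
$u(t,\cdot)\notin C^\gamma$ for $\gamma>1/4$. $\hfill\Box$

\section{Proof of Theorem \ref{Th3}}

By Lemma \ref{sup} and \eqref{conv}, $|u_N|\lesssim N^{-\eta}$ on
$I\times\T$, so $u$ is continuous there. We have
$$
\partial_tK_N^{\psi_1}=2\pi iN^\alpha K_N^{\omega_N\psi_1},
$$
and the functions $\omega_N\psi_1$ are bounded in $C^1$. Lemma \ref{L4ae},
applied on $I$ and $-I$, and Minkowski's inequality in \eqref{conv} give
$$
\|u_N\|_{L^4(I\times\T)}+N^{-\alpha}\|\partial_tu_N\|_{L^4(I\times\T)}
\lesssim N^{-1/2}.
$$
Summing in $N$ as in Section 4, we see that for almost every $x$ and every
$\eps>0$,
\begin{align}\label{time}
\|u_N(\cdot,x)\|_{L^4(I)}+N^{-\alpha}\|\partial_tu_N(\cdot,x)\|_{L^4(I)}
\lesssim N^{-1/2+\eps}.
\end{align}
Since $2\alpha<4$, Lemma \ref{trace} applies with $\kappa=\alpha$ and
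$p=2\alpha$. It gives $\dim(u(\cdot,x)|_I)\le2-1/(2\alpha)$.

For the lower bound, fix $x$ satisfying \eqref{time} and let $\eps>0$ be
small. Let $I'$ be the left half of $I$. For $0<h\le|I|/2$ put
$v_h(t)=u(t+h,x)-u(t,x)$, $t\in I'$. By \eqref{time},
\begin{align}\label{v4}
\|v_h\|_{L^4(I')}\lesssim h+\sum_N\min(1,hN^\alpha)N^{-1/2+\eps}
\lesssim h^{(1/2-\eps)/\alpha}.
\end{align}
To bound $v_h$ from below in $L^2$, write
$$
u(t,x)=\sigma(t,0)\hat f(0)
+\sum_{n\ge1}\big(b_ne(t\omega(n))+\overline{b_n}\,e(-t\omega(n))\big).
$$
Here $b_n=\hat f(n)e(nx)$ for odd $\omega$, and
$b_n=\re(\hat f(n)e(nx))$ for even $\omega$. Since
$|\omega'(\xi)|\to\infty$, the frequencies $\pm\omega(n)$, $n\ge n_0$, are
as widely separated as we wish once $n_0$ is large. The terms with $n<n_0$
contribute $O(h)$ to $v_h$. By (E3), for some $c_1>0$,
$$
\|v_h\|_{L^2(I')}\ge c_1\Big(\sum_{n\ge n_0}|b_n|^2
|e(h\omega(n))-1|^2\Big)^{1/2}-O(h).
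$$
Take $h=c_2N^{-\alpha}$, with $c_2>0$ so small that
$|h\omega(n)|\le1/2$ for $N/2\le n\le2N$. Then
$|e(h\omega(n))-1|\gtrsim1$ for these $n$, and therefore
\begin{align}\label{v2}
\|v_h\|_{L^2(I')}+N^{-\alpha}\gtrsim B_N^{1/2},\qquad
B_N:=\sum_n\varphi(n/N)^2|b_n|^2.
\end{align}

{\it Case 1.} $\omega$ is odd. Then $B_N=E_N$.

\medskip

{\it Case 2.} $\omega$ is even. Then
$$
B_N=\frac{E_N}2+\frac12\re\sum_n\varphi(n/N)^2\hat f(n)^2e(2nx).
$$
The last sum has norm $O(N^{-3/2})$ in $L^2(\T)$. Hence it is
$O(N^{-5/4})$ for almost every $x$, and we may assume this for our $x$.

\medskip

In both cases, \eqref{rough} and \eqref{v2} give
$\|v_h\|_{L^2(I')}\gtrsim N^{-1/2-\eps}$ for infinitely many $N$. For
these $N$, \eqref{v4} and H\"older's inequality yield
$$
\|v_h\|_{L^1(I')}\ge\frac{\|v_h\|_{L^2(I')}^3}{\|v_h\|_{L^4(I')}^2}
\gtrsim N^{-1/2-5\eps}\sim h^{(1/2+5\eps)/\alpha}.
$$
By \eqref{incr} with $\delta\sim h$ and by \eqref{dim},
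$$
\dim\big(u(\cdot,x)|_I\big)\ge2-\frac{1/2+5\eps}{\alpha}.
$$
Letting $\eps\to0$ completes the proof. $\hfill\Box$

\end{document}
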